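\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\NN{\mathbb{Z}_{\ge 0}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Ap{Ap}

\begin{document}

\title[Counting relations by corners]{Counting the relations of a numerical semigroup by corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elmacioglu, Hilmer, O'Neill, Okandan and Park-Kaufmann bounded the cardinality of a minimal presentation of a numerical semigroup in terms of its multiplicity and embedding dimension, and showed that many values are attained. We give short proofs of their five theorems, using neither Kunz nilsemigroups nor commutative algebra. Both bounds come from counting the corners of a staircase, and three of their constructions become one.
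\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{numerical semigroup} is an additive submonoid $S$ of $\NN$ with finite complement. Its minimal generators are its \emph{atoms}. Their number $e$ is the \emph{embedding dimension}, the least of them is the \emph{multiplicity} $m$, and $r = m-e$ is the \emph{embedding codimension}. A \emph{factorization} of $n \in S$ is a way of writing $n$ as a sum of atoms.

A \emph{minimal presentation} of $S$ is an irredundant set of equalities between factorizations from which all others follow. Its cardinality $\eta = \eta(S)$ depends only on $S$. For instance, $\<4,5,6\>$ has $\eta = 2$, with relations $5+5 = 4+6$ and $6+6 = 4+4+4$.

\begin{question}\label{q:main}
Which values of $\eta$ occur for given $m$ and $e$?
\end{question}

Rosales and Garc\'ia-S\'anchez~\cite{highembdim} treated $r \le 2$, and Rosales~\cite{rosales} showed that $\binom e2$ always occurs. The main contribution of Elmacioglu, Hilmer, O'Neill, Okandan and Park-Kaufmann consists of five theorems, which we collect in one statement.

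\begin{thm}[{\cite[Theorems 3.4, 4.2, 5.2, 5.5 and 6.3]{source}}]\label{t:main}
Fix $m \ge e \ge 3$ and let $r = m-e$. Among numerical semigroups of multiplicity $m$ and embedding dimension $e$:
\begin{enumerate}[\rm(a)]
\item we always have $\eta \ge \binom e2 - r$;
\item if $e \ge 4$ and $0 \le s \le \min(e-2,r)$, then $\eta = \binom e2 - s$ is attained;
\item we have $\eta \le \binom e2$ if $r \le 2$, and $\eta \le \binom e2 + 1$ if $r = 3$;
\item if $e \ge 5$ and $r \ge 3$, then $\eta = \binom e2 + 1$ is attained;
\item if $e = 4$, then every $\eta \ge 6$ with $(\eta-2)^2 \le 4m$ is attained.
\end{enumerate}
\end{thm}

The proofs in~\cite{source} rest on a description of minimal presentations by the outer Betti elements of the Kunz nilsemigroup~\cite{kunzfaces3}. Part~(a) is then an induction on quotient nilsemigroups, part~(c) is a case analysis for each of $r = 1,2,3$, and parts (d) and~(e) use three separately verified families. The two bounds can also be obtained by passing to the semigroup ring. Part~(a) is a case of an inequality of Elias and Valla for perfect ideals~\cite[Proposition~2.2]{eliasvalla}. Part~(c) follows from the bound of Elias, Robbiano and Valla~\cite{erv}, which relies on Macaulay's theorem on Hilbert functions; Moscariello and Sammartano~\cite{ms} use that bound to find the largest $\eta$ for $r \le 5$.

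This note proves all of Theorem~\ref{t:main} from two short lemmas, given in Section~\ref{sec:overview}, and two textbook facts stated there.

\begin{itemize}
\item
Sections~\ref{sec:lower} and~\ref{sec:upper} prove the bounds. The proof of~(a) is the combinatorial counterpart of counting quadratic equations, which is also short; the gain is that it needs no rings. The proof of~(c) is a single count of pairs, valid for all $r$, in place of the case analysis or Macaulay's theorem.
\item
Sections~\ref{sec:interval} and~\ref{sec:above} give the constructions. The shapes of the Ap\'ery sets are taken from~\cite{source}. What changes is their verification, and in particular one family now gives (d) and both parities of~(e).
\end{itemize}

Propositions~\ref{p:sharp} and~\ref{p:unique} are by-products and are not used in the proof of Theorem~\ref{t:main}. The second confirms \cite[Conjecture~7.3]{source}.

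\section{An overview of staircases and their corners}\label{sec:overview}

Let $S$ have atoms $n_0 = m, n_1, \dots, n_d$, where $d = e-1$ and $n_1, \dots, n_d$ are in any order. A vector $v \in \NN^{d+1}$ has \emph{length} $\sum v_i$ and is a factorization of its \emph{value} $\sum v_in_i$. We write $\eps_i$ for the unit vectors and identify $\NN^d$ with the vectors having $v_0 = 0$. The \emph{Ap\'ery set} $\Ap(S)$ consists of the least element of $S$ in each class modulo $m$. These are the elements with no factorization using $m$.

The graph $\nabla_n$ has the factorizations of $n$ as vertices, two being adjacent when they share an atom. We use the following standard facts, both in~\cite{numerical}.
\begin{itemize}
\item[(F1)] If $\nabla_n$ has $c_n$ connected components, then $\eta(S) = \sum_{n \in S} (c_n - 1)$.
\item[(F2)] (Gluing; see also~\cite{delorme}.) If $T$ is a numerical semigroup of embedding dimension $e-1$ and $m \in T$ is neither $0$ nor an atom, then $m\NN + (m+1)T$ has multiplicity $m$, embedding dimension $e$, and $\eta = \eta(T)+1$.
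\end{itemize}
The second is needed only for the case $s = e-2$ of Theorem~\ref{t:main}(b).

\begin{defn}
A \emph{staircase} is a finite subset of $\NN^d$ that contains $\eps_1, \dots, \eps_d$ and is closed downward in the componentwise order. Its \emph{corners} are the minimal vectors of $\NN^d$ outside it. Thus each of the $\binom e2$ vectors of length~$2$ in $\NN^d$ is either a member or a corner.
\end{defn}

Call the lexicographically greatest factorization of each element of $S$ \emph{normal}, comparing $v_0$ first, and let $M \subset \NN^d$ be the set of normal factorizations of Ap\'ery elements. A normal factorization uses $m$ whenever possible, so $M$ contains every normal vector of $\NN^d$. Note that
\begin{equation}\label{eq:swap}
\text{if $v_i > 0$ and $v - \eps_i$ is not normal, then $v$ has a greater neighbor,}
\end{equation}
obtained by replacing $v-\eps_i$ with the normal vector of the same value. Hence $M$ is closed downward. An atom has only one factorization, so $M$ is a staircase. It has $m$ members, of which $r$ have length at least~$2$.

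\begin{lemma}\label{l:corners}
The number $\eta(S)$ is at least the number of corners of $M$ of length~$2$, and at most the number of all corners of $M$. It equals the latter if every Ap\'ery element has a unique factorization.
\end{lemma}

\begin{proof}
Call a component of some $\nabla_n$ \emph{extra} if it has no normal vertex. By~(F1), there are $\eta(S)$ extra components. Let $v$ be the greatest vertex of one of them. Then $v_0 = 0$, or else $v$ would share the atom $m$ with the normal vertex. By~\eqref{eq:swap}, $v$ is a corner. This gives the upper bound.

Conversely, let $v$ be a corner such that, whenever $v_i > 0$, the vector $v - \eps_i$ is the only factorization of its value. Then $v$ has no neighbors, so $\{v\}$ is an extra component. This applies to every corner of length~$2$, and to every corner if the Ap\'ery elements factor uniquely.
\end{proof}

The equality in Lemma~\ref{l:corners} is due to Rosales~\cite{rosales}. Normal vectors are the standard monomials of Gr\"obner basis theory, where the upper bound is familiar; see \cite{sturmfels} and \cite[Remark~2.8]{source}.

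\begin{example}\label{e:med}
If $r = 0$, the corners of $M$ are exactly the vectors of length~$2$, so $\eta = \binom e2$. For $S = \<6,7,8,9\>$, the members of $M$ of length at least~$2$ are $7+9$ and $8+9$. The corners are $7+7$, $7+8$, $8+8$ and $9+9$, so $\eta = 4$.
\end{example}

The second lemma produces a semigroup from a staircase.

\begin{lemma}\label{l:build}
Let $n_1, \dots, n_d > m$ be integers, and let $P$ be a staircase with exactly one member whose value $\sum v_in_i$ lies in each class modulo $m$. Suppose every corner of $P$ has greater value than the member in its class. Then $S = \<m, n_1, \dots, n_d\>$ has multiplicity $m$ and embedding dimension $d+1$, its Ap\'ery elements factor uniquely, and $\eta(S)$ is the number of corners of $P$.
\end{lemma}

\begin{proof}
Since $S$ meets every class, it is a numerical semigroup, of multiplicity~$m$. An expression of an Ap\'ery element in the given generators cannot use $m$. Nor can it contain a corner, since replacing that corner by the member in its class would lower the value. So the expression lies in $P$. Hence the values of $P$ are the Ap\'ery elements, and each has only one expression. In particular, the $n_i$ are distinct atoms and $M = P$. Now apply Lemma~\ref{l:corners}.
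\end{proof}

\section{A lower bound from corners of length two}\label{sec:lower}

\begin{notation}
From now on $m \ge e \ge 3$ are fixed and $r = m-e$. A number is \emph{attained} if it is $\eta(S)$ for some $S$ with these invariants. Intervals $[a,b]$ are intervals of integers. In the constructions we name a vector by the formal sum of its generators, and inequalities and congruences modulo $m$ refer to values.
\end{notation}

\begin{thm}\label{t:lower}
Every numerical semigroup satisfies $\eta \ge \binom e2 - r$.
\end{thm}

\begin{proof}
At most $r$ of the $\binom e2$ vectors of length~$2$ lie in $M$. The rest are corners, and Lemma~\ref{l:corners} applies.
\end{proof}

Equality holds whenever all corners have length~$2$. We can arrange this with the classical additive basis given by two-digit expansions. (Sumsets are used in a similar way in~\cite{ms} to make $\eta$ large.)

\begin{prop}\label{p:sharp}
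If $r \le (e-1)^2/4$, then $\binom e2 - r$ is attained.
\end{prop}

\begin{proof}
Write $e+1 = k+l$ with $|k-l| \le 1$, so that $m \le \lfloor (e+1)^2/4 \rfloor = kl$. At most $(k-1)+(l-1) = e-1$ integers in $[1,m-1]$ are less than $k$ or divisible by~$k$. Extend them to a set $A \subseteq [1,m-1]$ of size $e-1$, and let $S$ have atoms $m$ and $m+a$ for $a \in A$. List the atoms $m+jk$ directly after $m$, in decreasing order.

Each $n \in [1,m-1] \setminus A$ is $jk+i$ with $j \ge 1$ and $0 < i < k$. The Ap\'ery element in its class is $2m+n$, with normal factorization $(m+jk)+(m+i)$. So $M$ has $r$ members of length~$2$, each pairing an atom $m+a$ having $k \mid a$ with one having $k \nmid a$. Among any three atoms two are of the same kind, so no corner has length $3$ or more. Lemma~\ref{l:corners} gives $\eta = \binom e2 - r$.
\end{proof}

\begin{remark}
The statement of \cite[Theorem~4.2]{source} adds that the lower bound is sharp for $r \le e-1$, although Theorem~\ref{t:main}(b) gives this only for $r \le e-2$. Proposition~\ref{p:sharp} supplies the case $r = e-1$ for all $e \ge 5$. For $e = 4$ that case is false, since no such semigroup has $m = 7$ and $\eta = 3$ \cite[Remark~6.1]{source}.
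\end{remark}

\section{Attainable cardinalities up to $\binom e2$}\label{sec:interval}

As in~\cite{source}, we use a gluing for the extreme value. For the other values we use a staircase in which $s$ sums each remove one corner, while the multiples of one generator fill the remaining classes.

\begin{thm}\label{t:interval}
If $e \ge 4$ and $0 \le s \le \min(e-2,r)$, then $\binom e2 - s$ is attained.
\end{thm}

\begin{proof}
If $s = e-2$, then $m \ge 2e-2$ is a non-atom of $T = \<e-1, \dots, 2e-3\>$. By (F2) and Example~\ref{e:med}, the value $\binom{e-1}2 + 1 = \binom e2 - s$ is attained.

Now let $s < k$, where $k = e-2$. Put $L = r-s+2 \ge 2$, so that $m = L+k+s$, and take the generators
\[
x = 4m-1, \qquad y_i = (2L-1)m+i \quad (1 \le i < k), \qquad y_k = (2L-2)m+k.
\]
Let $P$ be the staircase with members
\[
ax \quad (0 \le a < L), \qquad y_a \quad (1 \le a \le k), \qquad y_a+y_k \quad (1 \le a \le s).
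\]
Modulo $m$, these run once through the $m$ integers of $[1-L, k+s]$. The corners are $Lx$, the $k$ sums $x+y_i$, and the $\binom{k+1}2 - s$ sums $y_i+y_j$ outside $P$. There are no others, because among any three $y$'s, two are both equal to $y_k$ or both different from it, and the sum of those two is outside $P$. So there are $\binom e2 - s$ corners.

It remains to check the inequality in Lemma~\ref{l:build}. The members $ax$ and $y_a$ are less than $(4L-4)m$, and all members are less than $(4L-2)m$. So $Lx$ exceeds every member. The corner $x+y_i$ exceeds the congruent member $y_{i-1}$, where $y_0 = 0$. A corner $y_i+y_j$ exceeds $(4L-4)m$, which suffices unless it is congruent to a member $y_a+y_k$. In that case $i,j < k$, since otherwise it would be that member, and so it exceeds $(4L-2)m$.
\end{proof}

\section{An upper bound from counting pairs}\label{sec:upper}

Since $\binom{r-1}2$ equals $0,0,1$ for $r = 1,2,3$, the next result contains Theorem~\ref{t:main}(c). For $r \ge 4$ the bound of~\cite{erv} is stronger.

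\begin{thm}\label{t:upper}
We have $\eta \le \binom e2$ if $r = 0$, and $\eta \le \binom e2 + \binom{r-1}2$ if $r \ge 1$.
\end{thm}

\begin{proof}
Let $C$ be the set of corners of $M$, and let $V$ be the set of the $r$ members of length at least~$2$. The disjoint union $C \cup V$ consists of all vectors of length~$2$ and a set $U$ of longer vectors. Hence
\[
\eta \le |C| = \binom e2 - r + |U|.
\]
If $u \in U$ and $u_i > 0$, then $u - \eps_i \in V$. In particular, $U$ is empty if $r = 0$.

Call a vector \emph{pure} if it has just one nonzero coordinate, and suppose $V$ has $k$ pure members. A pure $u \in U$ is determined by the pure member $u - \eps_i$ of $V$. Any other $u \in U$ is the componentwise maximum of two distinct members $u-\eps_i$ and $u-\eps_j$ of $V$. These are not both pure, as that would force $u = \eps_i+\eps_j$. Therefore
\[
|U| \le k + \binom r2 - \binom k2 \le \binom r2 + 1,
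\]
and $\binom r2 + 1 - r = \binom{r-1}2$ for $r \ge 1$.
\end{proof}

\begin{remark}
In \cite[Theorem~5.2]{source}, the bound is also stated for any finite partly cancellative nilsemigroup $N$ with $e-1$ atoms and $m$ non-nil elements. The same proof covers this version. Define normal vectors, $M$, and extra components using the non-nil elements of $N$. Then $\eta(N)$ counts the extra components together with the \emph{outer Betti elements}. The latter are the connected sets $B$ of factorizations of the nil such that each nonempty set $B - \eps_i = \{w - \eps_i : w \in B,\ w_i > 0\}$ is the full set of factorizations of a non-nil element.

The greatest vertex of an extra component is a corner, by~\eqref{eq:swap}. So is the greatest vector $v$ of such a set $B$, since each $v-\eps_i$ with $v_i > 0$ is greatest in $B-\eps_i$. Moreover, $v$ determines $B$, because $B$ is connected and each $w \in B$ determines the sets $B-\eps_i$ with $w_i > 0$, and hence its own neighbors in $B$. Thus $\eta(N) \le |C|$, and our estimate of $|C|$ holds for any staircase.
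\end{remark}

\section{Attainable cardinalities above $\binom e2$}\label{sec:above}

Taking $t = 1$ in the next theorem gives Theorem~\ref{t:main}(d). Taking $e = 4$ and $t = \eta-6$ gives Theorem~\ref{t:main}(e). In those two cases the staircases are the ones found in~\cite{source}, and for $e = 4$ and odd $t$ so are the generators.

\begin{thm}\label{t:above}
If $e \ge 4$, $t \ge 0$ and $4(r+4) \ge (t+4)^2$, then $\binom e2 + t$ is attained.
\end{thm}

\begin{proof}
Write $t+4 = p+q$ with $2 \le q \le p \le q+1$, and put
\[
h = e-4, \qquad L = r+4-q(p-1), \qquad \text{so that} \qquad m = L+q(p-1)+h.
\]
Since $\lceil (p+q)^2/4 \rceil = q(p-1)+p$, the hypothesis says that $L \ge p$. Take the generators
\[
x = qm-1, \quad y = (L-1)m+p-1, \quad z = y+1, \quad u_j = qy-m+j \quad (1 \le j \le h),
\]
all of which exceed $m$. Let $P$ be the staircase formed by the vectors
\[
ax \quad (a < L), \qquad ax+by \quad (a+b < p), \qquad by+cz \quad (b+c < q), \qquad u_1, \dots, u_h,
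\]
where $a,b,c \ge 0$. Its corners are
\[
x+z, \qquad Lx, \qquad ax+by \quad (a+b = p,\ b \ge 1), \qquad by+cz \quad (b+c = q,\ c \ge 1),
\]
and the $\binom e2 - 6$ vectors of length~$2$ that involve some $u_j$. Their number is $2+p+q+\binom e2-6 = \binom e2+t$. We check the two hypotheses of Lemma~\ref{l:build}.

\emph{Classes.} We have $x \equiv -1$, $y \equiv p-1$ and $z \equiv p$. The multiples of $x$ in $P$ give $[1-L,0]$. For $1 \le i < q$, the members $ax+iy$ with $0 \le a < p-i$ and $(i-c)y+cz$ with $1 \le c \le i$ give $[(i-1)p+1, ip]$. If $p = q$, these intervals end at $q(p-1)$. If $p = q+1$, they end at $q(p-1)-1$, and there is one further member, $qy \equiv q(p-1)$. The $u_j$ give the next $h$ integers. So $P$ runs once through the $m$ integers of $[1-L,\, q(p-1)+h]$.

\emph{Values.} No member exceeds $qy$. Indeed, $u_j < qy$ and $(L-1)x < qy$, and for the other members
\[
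ax+by \le \max\{(L-1)x,\, qy\}, \qquad by+cz \le (q-1)(y+1) \le qy.
\]
The corners involving some $u_j$ do exceed $qy$, as do the corners
\[
by+cz = qy+c \qquad \text{and} \qquad Lx = qy+(q-1)m+h.
\]
Each remaining corner exceeds a member by a positive multiple of $m$:
\[
x+z = y+qm, \qquad ax+by = (b-1)z+(aq+L-1)m. \qedhere
\]
\end{proof}

\begin{example}
For $e = 5$, $r = 3$ and $t = 1$ we obtain $S = \<8,15,18,19,29\>$. The members $2x, x, 0, x+y, y, z, 2y, u_1$ have values $30, 15, 0, 33, 18, 19, 36, 29$, in the classes $-2, \dots, 5$. There are $11$ corners, so $\eta = 11$.
\end{example}

\section{A consequence and an open question}\label{sec:open}

The two lemmas also prove \cite[Conjecture~7.3]{source}, by the standard device of representing a term order by weights~\cite{sturmfels}.

\begin{prop}\label{p:unique}
For fixed $m$ and $e$, the largest value of $\eta$ is attained by a numerical semigroup whose Ap\'ery elements factor uniquely.
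\end{prop}

\begin{proof}
Take any $S = \<m, n_1, \dots, n_d\>$, with staircase $M$. Let $D$ be an integer exceeding every coordinate of every member and corner, and put $n_i' = Kn_i - mD^{d-i}$ for a large integer $K \equiv 1 \pmod m$. Let $v$ be a corner and $w$ the member in its class. Either $v$ has greater value than $w$ in $S$, or their values agree and $w$ is lexicographically greater. In both cases $\sum v_in_i' > \sum w_in_i'$. So Lemma~\ref{l:build} applies to $M$ and $S' = \<m, n_1', \dots, n_d'\>$, and $\eta(S') \ge \eta(S)$ by Lemma~\ref{l:corners}.
\end{proof}

The largest $\eta$ is therefore the largest number of corners of a staircase satisfying the hypotheses of Lemma~\ref{l:build}. For $e = 4$, the optimality of Theorem~\ref{t:above}, predicted in \cite[Conjecture~7.1]{source}, becomes the following question, which we do not settle.

\begin{question}
Does every staircase in $\NN^3$ that satisfies the hypotheses of Lemma~\ref{l:build} have at most $2+2\sqrt m$ corners?
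\end{question}

\end{document}
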